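\documentclass[a4paper,12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,mathrsfs,enumitem,hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\Ad}{\mathrm{Ad}}
\newcommand{\ad}{\mathrm{ad}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\tc}{t_{\mathrm{cut}}}
\newcommand{\Min}{\mathscr{M}}
\newcommand{\Good}{\mathscr{G}}
\newcommand{\Wild}{\mathscr{W}}

\theoremstyle{plain}
\newtheorem{Prop}{Proposition}[section]
\newtheorem{Teo}[Prop]{Theorem}
\newtheorem{Lem}[Prop]{Lemma}
\newtheorem{Cor}[Prop]{Corollary}
\theoremstyle{definition}
\newtheorem{Def}[Prop]{Definition}
\newtheorem{Rem}[Prop]{Remark}

\title[Rarity of geodesic rays]{Rarity of geodesic rays in nilpotent geometry}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{53C22, 53C17, 37J51, 22E25}
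\keywords{minimal geodesic, cut time, nilmanifold, Hopf rigidity, Carnot group, coadjoint orbit}

\begin{document}

\begin{abstract}
We study how many geodesics minimize length forever in spaces with a cocompact nilpotent group of isometries.
In the first part of the paper, we consider universal covers of closed Riemannian manifolds with virtually nilpotent fundamental group.
If the virtual first Betti number is smaller than the dimension, then, for every metric, the geodesics that minimize up to time $T$ have Liouville measure $O(T^{-\delta})$.
Hence an infranilmanifold carries a metric with a positive-measure set of minimal geodesics only if it carries a flat one.
In the second part, we consider left-invariant sub-Riemannian metrics on non-Abelian nilpotent Lie groups that are metabelian or have step at most four.
We prove that the initial covectors of rays lie in a proper algebraic subset.
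We also give examples where the decay and the algebraic condition can be computed.
\end{abstract}

\maketitle
\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

A \emph{ray} is a geodesic defined on $[0,\infty)$ that minimizes length between any two of its points.
On a closed Riemannian manifold $M$, the geodesics that matter for the large-scale geometry are those that lift to rays of the universal cover $\tilde M$.
All geodesics do so if and only if $M$ has no conjugate points.
For a nilpotent fundamental group this is a very rigid situation.
Tori without conjugate points are flat, by Hopf \cite{Hop48} and Burago--Ivanov \cite{BI94}.
Lebedeva \cite{Leb05} extended the result to all fundamental groups of polynomial growth, after work of Croke--Schroeder \cite{CS86}; see also \cite{IK14}.

These theorems provide one geodesic that is not a ray, and they leave open the behavior of a typical geodesic.
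On tori, rays may well be abundant: by KAM theory, they have positive Liouville measure for every metric smoothly close to a flat one.
See \cite{Bia15} for estimates of this measure.
On other nilmanifolds, Bangert \cite{Ban90} gave lower bounds for the number of minimal geodesics.
Ammann \cite{Amm97} described them for left-invariant metrics, and he constructed special metrics for which they are very few.
In this paper we ask whether \emph{some} metric on a nilmanifold other than a torus can have a positive-measure set of rays.
\\

First, we answer this question in the negative, with a rate.
Let $m$ be the Liouville measure on the unit tangent bundle $SM$.
The \emph{cut time} $\tc(v)\in(0,\infty]$ of $v\in SM$ is the supremum of the times up to which the geodesic of $v$, lifted to $\tilde M$, is minimizing.
If $\pi_1(M)$ is virtually nilpotent, its torsion-free nilpotent subgroups of finite index all have the same first Betti number, the \emph{virtual first Betti number} of $M$.

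\begin{Teo}\label{teo:closed}
Let $M$ be a closed connected manifold of dimension $n$ with virtually nilpotent fundamental group and virtual first Betti number $b<n$.
There is $\delta>0$, depending only on $n$ and $\pi_1(M)$, such that for every smooth Riemannian metric on $M$ there is $C>0$ with
\[
m\{v\in SM:\tc(v)\ge T\}\le C\,T^{-\delta}\qquad\text{for all }T\ge1 .
\]
In particular, almost every geodesic has finite cut time.
\end{Teo}

A power law is the best one can expect, see Section~\ref{subs:rate}.
If $M$ is aspherical, then $b<n$ unless $\pi_1(M)$ is virtually Abelian.
We thus get the following measure-theoretic form of Hopf rigidity.

\begin{Cor}\label{cor:aspherical}
Let $M$ be a closed aspherical manifold whose fundamental group has polynomial growth.
If the rays of some Riemannian metric on $M$ have positive Liouville measure, then $\pi_1(M)$ is virtually Abelian.
In particular, an infranilmanifold admits such a metric if and only if it admits a flat metric.
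\end{Cor}

Together with \cite{BI94}, the corollary contains Lebedeva's theorem for Riemannian manifolds.

The proof of Theorem~\ref{teo:closed} compares two volume growths.
A long minimizing geodesic of $\tilde M$ almost minimizes, most of the time, in an Abelian cover, where volumes grow like $r^b$.
On the other hand, the Jacobian of the exponential map along it is on average at least $r^{n-1}$.
This second fact goes back to Berger--Kazdan \cite[Appendices D and E]{Bes78} and to Croke \cite{Cro92}, and we use a finite-time version of their argument.
The main work is to make the exponential map of the Abelian cover injective on a set of geodesics that are only almost minimizing there.
\\

Secondly, we address the same question for left-invariant sub-Riemannian metrics on a nilpotent Lie group $G$.
Geodesics are now parametrized by covectors $\lambda\in\g^*$, and the energy levels are not compact.
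Rigot \cite{Rig11} asked whether a non-Abelian Carnot group always contains a geodesic that stops being minimizing.
Hakavuori and Le Donne \cite[Proposition~6.1]{HLD23} proved that it does.
Rays are understood in step two \cite{Hak20}, and they have been studied in groups whose geodesic flow can be integrated, such as the Engel group and jet spaces \cite{AS15,BDM22,BD24}.
Our result needs no integrability.

\begin{Teo}\label{teo:group}
Let $G$ be a non-Abelian, simply connected, nilpotent Lie group, with the left-invariant sub-Riemannian metric given by a scalar product on a bracket-generating subspace $V\subset\g$.
Assume that
\begin{equation}\label{eq:cond}
\g=V+\n\quad\text{for some ideal $\n$ with }[\n,[\g,\n]]=\{0\}.
\end{equation}
Then there is a non-zero polynomial $P$ on $\g^*$ such that the normal geodesic of $\lambda$ has finite cut time whenever $P(\lambda)\neq0$.
\end{Teo}

Condition \eqref{eq:cond} holds with $\n=[\g,\g]$ for every $V$ if $G$ is metabelian, of any step, or if $G$ has step at most four.
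It holds with $\n=\{0\}$ for Riemannian metrics on every nilpotent group.
Theorem~\ref{teo:group} comes from the following description of rays, where $H$ is the sub-Riemannian Hamiltonian.

\begin{Teo}\label{teo:critical}
Assume \eqref{eq:cond}, and let $\lambda\in\g^*$ generate a regular ray.
Then the covector stays bounded along the ray, and $H(\lambda)$ is a critical value of the restriction of $H$ to the coadjoint orbit of $\lambda$.
In particular, each orbit contains regular rays on finitely many energy levels only.
\end{Teo}

We do not settle the sub-Riemannian question in full.
Condition \eqref{eq:cond} is needed in one step, Proposition~\ref{prop:bounded}, and we do not know whether Theorem~\ref{teo:group} holds without it.
\\

The paper is organized as follows.
Section~\ref{sec:prel} collects the preliminary notions.
In Section~\ref{sec:short} we prove the shortcut estimate that is common to both settings.
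Section~\ref{sec:closed} contains the proofs of Theorem~\ref{teo:closed} and Corollary~\ref{cor:aspherical}, and Section~\ref{sec:group} those of Theorems~\ref{teo:critical} and~\ref{teo:group}.
In Section~\ref{sec:ex} we present three examples.

\section{Preliminaries}\label{sec:prel}

The letters $C$ and $c$ denote positive constants that depend only on the metric space and on the group under consideration.
Their values may change from line to line.

\subsection{Nilpotent groups}\label{subs:nil}
Let $G$ be a simply connected nilpotent Lie group of step $s\ge1$, with lower central series $\g^1=\g$, $\g^{j+1}=[\g,\g^j]$.
Choose subspaces $W_j$ with $\g^j=W_j\oplus\g^{j+1}$ and a norm on $\g$, and write $X=\sum_jX_j$ with $X_j\in W_j$.
We denote by $\ell(g)$ the distance of $g$ from the identity in a fixed left-invariant Riemannian metric.
By Guivarc'h's estimate \cite{Gui73}, see also \cite{Bre14},
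\begin{equation}\label{eq:guiv}
\frac1C\max_j|X_j|^{1/j}-C\le\ell(\exp X)\le C\max_j|X_j|^{1/j}+C .
\end{equation}
Balls of radius $r\ge1$ have volume at most $Cr^Q$, where $Q:=\sum_jj\dim W_j$.

A finitely generated torsion-free nilpotent group $\Gamma$ is a lattice in such a group $G$.
Moreover, $\Gamma/(\Gamma\cap[G,G])\simeq\Z^b$, where $b=\dim\g/[\g,\g]$ is the first Betti number of $\Gamma$; see \cite[Chapter~II]{Rag72}.

\begin{Lem}\label{lem:product}
For every $R\ge1$ there is $C_R>0$ with the following property.
Let $1\le\tau\le L$ and $k\le L/\tau$.
Let $a_1,\dots,a_k\in[G,G]$ and $g_1,\dots,g_k\in G$ satisfy $\ell(a_i)\le R\tau$ and $\ell(g_i)\le RL$.
If $\tau/L\le1/C_R$, then
\[
\ell\Big(\prod_{i=1}^kg_ia_ig_i^{-1}\Big)\le C_R\,L\,(\tau/L)^{1/s}.
\]
\end{Lem}
\begin{proof}
In this proof the constants may depend on $R$.
Set $\|X\|_L:=\max_jL^{-j}|X_j|$.
Since $[W_i,W_j]\subset\g^{i+j}$ and $L\ge1$, we have
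\[
\|[X,Y]\|_L\le C\|X\|_L\|Y\|_L .
\]
By \eqref{eq:guiv}, $\|\log g_i\|_L\le C$, so $\Ad_{g_i}$ has norm at most $C$ with respect to $\|\cdot\|_L$.
The vector $\log a_i$ has no component in $W_1$, hence $\|\log a_i\|_L\le C(\tau/L)^2$.
Therefore
\[
\|\log(g_ia_ig_i^{-1})\|_L\le C(\tau/L)^2 .
\]
If $\|X\|_L,\|Y\|_L\le1$, the Baker--Campbell--Hausdorff formula gives
\[
\|\log(\exp X\exp Y)\|_L\le\|X\|_L+C\|Y\|_L .
\]
By induction on the number of factors, the logarithm of the product has norm at most $Ck(\tau/L)^2\le C\tau/L$, provided that the last quantity is at most $1$.
We conclude by \eqref{eq:guiv}.
\end{proof}

\subsection{Geodesics and Jacobi fields}
Let $M$ be a closed Riemannian manifold of dimension $n\ge2$.
We endow $SM$ with the Sasaki metric and denote by $\phi_r$ the geodesic flow, which preserves $m$.
We write $\gamma_v$ for the geodesic of $v$, or for one of its lifts, and set
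\[
\Min(a,a'):=\{v\in SM:\gamma_v\text{ is minimizing in $\tilde M$ on }[a,a']\}.
\]
This set is closed, and its measure equals $m\{\tc\ge a'-a\}$.

In a parallel orthonormal frame, normal Jacobi fields along $\gamma_v$ are the solutions $Y:\R\to\R^{n-1}$ of $Y''+\mathcal RY=0$, where $\mathcal R$ is symmetric and uniformly bounded.
Let $A_v$ be the matrix solution with $A_v(0)=0$ and $A_v'(0)=I$.
Then
\[
J(v,r):=\det A_v(r)
\]
is the Jacobian of the exponential map in polar coordinates, and $|J(v,r)|\le e^{Cr}$ for $r\ge1$.

The differential $\dd\phi_r$ preserves the direction of the flow and its orthogonal complement.
On the latter it is the symplectic map $(Y(0),Y'(0))\mapsto(Y(r),Y'(r))$.
Hence
\begin{equation}\label{eq:inverse}
\|\dd\phi_{-r}(\phi_rv)\|=\|\dd\phi_r(v)\| .
\end{equation}

Bounds of the following kind are classical in the absence of conjugate points, see \cite{Gre58,Man87}.
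We give the short proof for a finite segment.

\begin{Lem}\label{lem:jacobi}
If $r\ge1$ and $v\in\Min(-1,r+1)$, then $J(v,r)>0$ and
\[
\|A_v(r)^{-1}\|\le C,\qquad
|\partial_r\log J(v,r)|\le C,\qquad
\|\dd\phi_r(v)\|\le CJ(v,r).
\]
\end{Lem}
\begin{proof}
There are no conjugate points in $[0,r]$.
So, for $x,y\in\R^{n-1}$, there is a unique Jacobi field $Y_{x,y}$ with values $x$ at $0$ and $y$ at $r$.
It minimizes the index form $\int_0^r(|Y'|^2-\langle\mathcal RY,Y\rangle)$ among the fields with these boundary values.
Call $q(x,y)$ the minimum.

Testing with the field $t\mapsto(1-t)_+x+(1-r+t)_+y$, we get $q(x,y)\le C(|x|^2+|y|^2)$.
Next, extend $Y_{x,y}$ affinely on $[-1,0]$ and on $[r,r+1]$, so that it vanishes at $-1$ and at $r+1$.
The index form of a minimizing geodesic is non-negative, hence $q(x,y)\ge-C(|x|^2+|y|^2)$.
The symmetric bilinear form of $q$ is
\[
\big((x,y),(\bar x,\bar y)\big)\mapsto\langle Y_{x,y}'(r),\bar y\rangle-\langle Y_{x,y}'(0),\bar x\rangle ,
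\]
and we have shown that it is bounded.
Thus every normal Jacobi field satisfies
\begin{equation}\label{eq:boundary}
|Y'(0)|+|Y'(r)|\le C\big(|Y(0)|+|Y(r)|\big).
\end{equation}
For $Y=A_v\xi$, this bounds $A_v(r)^{-1}$ and $A_v'(r)A_v(r)^{-1}$, and the first two inequalities follow.
In particular, all singular values of $A_v(r)$ are at least $c$, so that $1+\|A_v(r)\|\le CJ(v,r)$.

Finally, write an arbitrary Jacobi field as $Y=Y_{Y(0),0}+A_v\xi$.
By \eqref{eq:boundary}, applied to $Y_{Y(0),0}$, we have $|\xi|\le C(|Y(0)|+|Y'(0)|)$.
Since $Y(r)=A_v(r)\xi$, a second use of \eqref{eq:boundary} gives the third inequality.
\end{proof}

\subsection{Sub-Riemannian structures}
Let $G$ be as in Section~\ref{subs:nil}, and let $V\subset\g$ be a subspace that generates $\g$, endowed with a scalar product.
A curve $\gamma$ is \emph{horizontal} with \emph{control} $u$ if $\gamma'=\dd L_\gamma(u)$ and $u$ takes values in $V$.
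The sub-Riemannian distance $d$ is the infimum of $\int|u|$ among horizontal curves with given endpoints.
We refer to \cite{ABB20} for the facts recalled here.

\begin{Def}[Normal geodesics]
For $\lambda\in\g^*$, let $\lambda^\sharp\in V$ be the vector that represents $\lambda|_V$, and set $H(\lambda):=\frac12|\lambda^\sharp|^2$.
The \emph{normal geodesic} of $\lambda$ is the horizontal curve $\gamma_\lambda$ starting at the identity whose control is
\[
u(t)=\lambda(t)^\sharp,\qquad\text{where }\lambda(t):=\lambda\circ\Ad_{\gamma_\lambda(t)} .
\]
If $H(\lambda)>0$, its \emph{cut time} is the supremum of the times up to which it is minimizing.
\end{Def}

The covector $\lambda(t)$ solves the polynomial differential equation
\begin{equation}\label{eq:euler}
\frac{\dd}{\dd t}\lambda(t)(Y)=\lambda(t)\big([\lambda(t)^\sharp,Y]\big),\qquad Y\in\g,
\end{equation}
and $H(\lambda(t))$ is constant.
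It stays in the \emph{coadjoint orbit} $\{\lambda\circ\Ad_g:g\in G\}$, which is closed because $G$ is nilpotent \cite[Theorem~3.1.4]{CG90}.

\begin{Def}[Equilibria]
A covector $\mu$ is an \emph{equilibrium} if $\mu([\mu^\sharp,Y])=0$ for all $Y\in\g$.
\end{Def}

The derivative of $\sigma\mapsto H(\mu\circ\Ad_{\exp(\sigma Y)})$ at $0$ is $\mu([Y,\mu^\sharp])$.
So the equilibria are both the fixed points of \eqref{eq:euler} and the critical points of $H$ on the coadjoint orbits.

The End-point map sends $u\in L^2([0,1];V)$ to the final point of the curve with control $u$ starting at the identity.
It is smooth.
After right translation to the identity, its differential at the control of a curve $\gamma$ is
\begin{equation}\label{eq:dend}
\dot u\mapsto\int_0^1\Ad_{\gamma(t)}\dot u(t)\dd t .
\end{equation}

\begin{Def}[Regular geodesics]
The geodesic $\gamma_\lambda$ is \emph{regular} if the map \eqref{eq:dend} is onto, i.e., if the spaces $\Ad_{\gamma_\lambda(t)}V$ with $t\in[0,1]$ span $\g$.
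\end{Def}

\begin{Lem}\label{lem:regular}
The covectors whose geodesic is not regular form a proper algebraic subset of $\g^*$.
\end{Lem}
\begin{proof}
For $X\in V$, the curve $t\mapsto\Ad_{\gamma_\lambda(t)}X$ is analytic, and its Taylor coefficients at $0$ are polynomial in $\lambda$.
The geodesic is regular if and only if these coefficients span $\g$, which is a Zariski open condition.
A regular normal geodesic exists by Agrachev's theorem \cite{Agr09}, \cite[Chapter~11]{ABB20}: an open dense set of points is reached by a minimizer that is normal and not abnormal.
\end{proof}

\section{Shortcuts in the Abelian quotient}\label{sec:short}

In this section we treat two situations at once:
\begin{enumerate}[label=(\roman*)]
\item $\mathcal X$ is the universal cover of a closed Riemannian manifold whose fundamental group $\Gamma$ is a lattice in $G$;
\item $\mathcal X=\Gamma=G$, with a left-invariant sub-Riemannian distance.
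\end{enumerate}
In both cases $\Gamma$ acts on $(\mathcal X,d)$ properly, cocompactly and by isometries.
For a fixed $o\in\mathcal X$, the quantities $1+d(o,ho)$ and $1+\ell(h)$ are comparable for $h\in\Gamma$.
Set
\[
\Gamma_0:=\Gamma\cap[G,G],\qquad\hat d(x,y):=\min_{h\in\Gamma_0}d(x,hy).
\]
Thus $\hat d$ is the distance of the \emph{Abelian quotient} $\Gamma_0\backslash\mathcal X$.

\begin{Def}[Defect]
The \emph{defect} of a unit-speed curve $\gamma$ on $[a,a']$ is
\[
e(\gamma;a,a'):=a'-a-\hat d(\gamma(a),\gamma(a'))\ge0 .
\]
\end{Def}

By the triangle inequality, the defect does not increase when the interval shrinks.
The idea of taking a shortcut in a quotient and then correcting the endpoint is not new; compare \cite{Amm97,HLD23}.
We need the following averaged form of it.

\begin{Prop}\label{prop:short}
Let $\gamma:[0,L]\to\mathcal X$ be a unit-speed minimizing geodesic and let $1\le\tau\le L$.
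Then
\[
\int_0^{L-\tau}e(\gamma;\sigma,\sigma+\tau)\dd\sigma\le C\,\tau L\,(\tau/L)^{1/s}.
\]
\end{Prop}
\begin{proof}
The defect is at most $\tau$, so we may assume that $\tau/L$ is small.
Fix $\sigma\in[0,\tau)$ and consider the points $x_i:=\gamma(\sigma+i\tau)$, for $0\le i\le k$, with $k$ maximal.
Let $e_i$ be the defect between $x_{i-1}$ and $x_i$.
It is enough to show that
\begin{equation}\label{eq:sum}
\sum_{i=1}^ke_i\le CL(\tau/L)^{1/s},
\end{equation}
because the statement then follows by integrating in $\sigma$.

Choose $z_i\in\Gamma_0$ with $d(x_{i-1},z_ix_i)=\tau-e_i$, and set $z:=z_1\cdots z_k$.
Passing through the points $z_1\cdots z_ix_i$, we obtain $d(x_0,zx_k)\le k\tau-\sum_ie_i$.
Since $d(x_0,x_k)=k\tau$, it follows that
\[
\sum_ie_i\le d(x_k,zx_k).
\]
Pick $h_i\in\Gamma$ with $d(h_io,x_i)\le C$, and set
\[
a_i:=h_i^{-1}z_ih_i\in\Gamma_0,\qquad g_i:=h_k^{-1}h_i .
\]
We have $\ell(a_i)\le C\tau$, because $d(x_i,z_ix_i)\le2\tau$, and $\ell(g_i)\le CL$.
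Moreover, $h_k^{-1}zh_k=\prod_ig_ia_ig_i^{-1}$ and $d(x_k,zx_k)\le C(1+\ell(h_k^{-1}zh_k))$.
So \eqref{eq:sum} follows from Lemma~\ref{lem:product}.
\end{proof}

\section{The cut time on closed manifolds}\label{sec:closed}

This section is devoted to the proof of Theorem~\ref{teo:closed}.
If $\pi_1(M)$ is finite, the cut time is bounded.
Otherwise $n\ge2$ and, after passing to a finite cover, $\Gamma=\pi_1(M)$ is a lattice in a group $G$ as in Section~\ref{subs:nil}.
Set $\hat M:=\Gamma_0\backslash\tilde M$.
Balls of radius $r\ge1$ have volume at most $Cr^Q$ in $\tilde M$ and at most $Cr^b$ in $\hat M$.
The defect of $\gamma_v$ does not depend on the lift, because $\Gamma_0$ is normal in $\Gamma$.

\subsection{The Jacobian is large on average}

\begin{Lem}\label{lem:average}
If $1\le r\le T/2$ and $v\in\Min(-2,2T)$, then
\[
\frac1T\int_0^T\log J(\phi_\sigma v,r)\dd\sigma\ge(n-1)\log r-C\frac{r^2}{T}.
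\]
\end{Lem}
\begin{proof}
Set $D(\sigma):=A_{\phi_{-1}v}(\sigma+1)$ and $\psi:=\log\det D$.
By Lemma~\ref{lem:jacobi}, $D$ is invertible and $\psi$ is $C$-Lipschitz on $[0,T+r]$.
The matrix $D^{\mathsf T}D'$ is symmetric, because $D(-1)=0$.
Therefore
\[
A_{\phi_\sigma v}(r)=D(\sigma+r)\left(\int_\sigma^{\sigma+r}(D^{\mathsf T}D)^{-1}\right)D(\sigma)^{\mathsf T},
\]
since both sides solve the Jacobi equation in $r$ with the same initial data.
The function $\log\det$ is concave on positive definite matrices, so Jensen's inequality gives
\begin{multline*}
\log J(\phi_\sigma v,r)\ge(n-1)\log r+\big(\psi(\sigma+r)-\psi(\sigma)\big)\\
-\frac2r\int_0^r\big(\psi(\sigma+\rho)-\psi(\sigma)\big)\dd\rho .
\end{multline*}
For $0\le\rho\le r$ we have
\begin{align*}
\int_0^T\big(\psi(\sigma+\rho)-\psi(\sigma)\big)\dd\sigma
&=\int_0^\rho\big(\psi(T+\sigma)-\psi(\sigma)\big)\dd\sigma\\
&=\rho\,\big(\psi(T)-\psi(0)\big)+O(r^2).
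\end{align*}
When we integrate the previous inequality in $\sigma$, the multiples of $\psi(T)-\psi(0)$ cancel, and the claim follows.
\end{proof}

\subsection{Tame geodesics}
From now on, $t$ is a large integer and
\begin{equation}\label{eq:param}
K:=t^{Q+n+3},\qquad\epsilon:=(tK)^{-10}.
\end{equation}

\begin{Def}[Tame and good vectors]
A vector $v\in\Min(-1,2t+2)$ is \emph{tame} if
\[
\|\dd\phi_j(\phi_iv)\|\le K\qquad\text{for all integers }0\le i\le i+j\le2t .
\]
It is \emph{good} if it is tame and $e(\gamma_v;0,2t+1)\le\epsilon$.
We denote by $\Good$ the set of good vectors, and by $\Wild$ the set of vectors in $\Min(-1,2t+2)$ that are not tame.
\end{Def}

\begin{Lem}\label{lem:wild}
We have $m(\Wild)\le Ct^{-n-1}$.
\end{Lem}
\begin{proof}
Let $1\le j\le2t$ and $w\in\Min(-1,j+2)$.
By Lemma~\ref{lem:jacobi}, $\|\dd\phi_j(w)\|\le CJ(w,r)$ for all $r\in[j,j+1]$.
The exponential map of $\tilde M$ is injective before the cut time.
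Hence, by the area formula,
\[
\int_{\Min(-1,j+2)}\|\dd\phi_j\|\dd m\le C\int_j^{j+1}\!\!\int_{\Min(-1,j+2)}J(w,r)\dd m(w)\dd r\le Ct^Q .
\]
If $v\in\Min(-1,2t+2)$ and $0\le i\le2t-j$, then $\phi_iv\in\Min(-1,j+2)$.
We apply Markov's inequality and sum over $i$ and $j$.
This gives $m(\Wild)\le Ct^{Q+2}/K$.
\end{proof}

Along a tame geodesic, the flow is close to its linearization on a neighborhood of polynomial size.
This is the content of the next elementary lemma.

\begin{Lem}\label{lem:taylor}
Let $f$ be $\phi_1$ or $\phi_{-1}$, and let $\exp$ be the exponential map of $SM$.
Let $p_i=f^i(p_0)$, and assume $\|\dd f^j(p_i)\|\le K$ for $0\le i\le i+j\le N$.
If $X\in T_{p_0}SM$ and $|X|\le c/(NK^2)$, then $f^N(\exp_{p_0}X)=\exp_{p_N}X_N$, where
\[
|X_N|\le2K|X|\qquad\text{and}\qquad|X_N-\dd f^NX|\le CNK^3|X|^2 .
\]
\end{Lem}
\begin{proof}
Set $X_0:=X$.
As long as $X_i$ is small, we have $f(\exp_{p_i}X_i)=\exp_{p_{i+1}}X_{i+1}$ with $X_{i+1}=\dd fX_i+R_i$ and $|R_i|\le C|X_i|^2$.
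Therefore
\[
X_i=\dd f^iX+\sum_{l<i}\dd f^{i-1-l}R_l .
\]
If $|X_l|\le2K|X|$ for all $l<i$, the sum has norm at most $4CNK^3|X|^2$.
This is at most $K|X|$ if $c$ is small enough, and we conclude by induction.
\end{proof}

\subsection{The exponential map is injective on good vectors}

\begin{Prop}\label{prop:inj}
Let $t$ be large enough, and let $\hat x\in\hat M$ lie above $x\in M$.
Then the map $(v,r)\mapsto\exp_{\hat x}(rv)\in\hat M$ is injective on $(\Good\cap S_xM)\times[t,2t]$.
Consequently,
\begin{equation}\label{eq:upper}
\int_t^{2t}\!\!\int_{\Good}J(v,r)\dd m(v)\dd r\le Ct^b .
\end{equation}
\end{Prop}
\begin{proof}
Suppose that $(v,r)$ and $(v',r')$ have the same image $\hat y$.
Both geodesics have defect at most $\epsilon$, so both $r$ and $r'$ lie between $\hat d(\hat x,\hat y)$ and $\hat d(\hat x,\hat y)+\epsilon$.
Hence $|r-r'|\le\epsilon$.

First, we bound the angle $\theta$ between the two geodesics at $\hat y$.
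Follow $\gamma_{v'}$ on $[0,r']$ and then $\gamma_v$ on $[r,r+1]$.
Since $\hat M$ has bounded geometry, cutting the corner shortens this curve by at least $c\theta^2$.
Thus
\[
r+1-\epsilon\le\hat d\big(\hat x,\gamma_v(r+1)\big)\le r'+1-c\theta^2 ,
\]
and $\theta\le C\sqrt\epsilon$.

Next, we go back to time $0$, working in $SM$.
Let $j:=\lfloor r\rfloor$.
The points $\phi_jv$ and $\phi_{j+r'-r}v'$ are at distance at most $C\sqrt\epsilon$, because their images under $\phi_{r-j}$ are.
By tameness, \eqref{eq:inverse} and \eqref{eq:param}, Lemma~\ref{lem:taylor} applies to $f=\phi_{-1}$, $p_0=\phi_jv$ and $N=j$.
It shows that $v$ and $\phi_{r'-r}v'$ are at distance at most $CK\sqrt\epsilon$.
Let $\xi\in v^\perp$ be the initial velocity of the shortest arc $[0,1]\to S_xM$ from $v$ to $v'$.
Then
\[
\Delta:=|\xi|+|r'-r|\le CK\sqrt\epsilon .
\]

Finally, we go forward again.
Apply Lemma~\ref{lem:taylor} to $f=\phi_1$, $p_0=v$ and $N=j$, and then flow for the remaining bounded time.
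In normal coordinates of $M$ centered at $\gamma_v(r)$, we obtain
\[
\gamma_{v'}(r')=A_v(r)\xi+(r'-r)\gamma_v'(r)+O(tK^3\Delta^2).
\]
The left-hand side is zero.
The first two terms on the right are orthogonal, and $|A_v(r)\xi|\ge c|\xi|$ by Lemma~\ref{lem:jacobi}.
Hence
\[
\Delta\le CtK^3\Delta^2\le CtK^4\sqrt\epsilon\,\Delta=Ct^{-4}K^{-1}\Delta .
\]
For large $t$ this forces $\Delta=0$.

Inequality \eqref{eq:upper} follows from the area formula in $\hat M$, after integrating over $x\in M$.
\end{proof}

\subsection{Proof of Theorem~\ref{teo:closed}}
Set
\[
\kappa:=1+s\,(10Q+10n+43),\qquad T:=t^\kappa .
\]
By \eqref{eq:param}, this choice gives $(t/T)^{1/s}=\epsilon\,t^{-3}$.
If $v\in\Min(-2,2T)$ and $\sigma\in[0,T]$, then $\phi_\sigma v\in\Min(-1,2t+2)$.

Let $\Min'$ be the set of those $v\in\Min(-2,2T)$ for which the times $\sigma\in[0,T]$ with $\phi_\sigma v\in\Wild$ have measure at most $T/(2t)$.
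By the invariance of $m$ and Lemma~\ref{lem:wild},
\begin{equation}\label{eq:rest}
m\big(\Min(-2,2T)\setminus\Min'\big)\le2t\,m(\Wild)\le Ct^{-n}.
\end{equation}

Fix $v\in\Min'$.
Proposition~\ref{prop:short}, with $L=2T$ and $\tau=2t+1$, yields
\[
\int_0^Te(\gamma_v;\sigma,\sigma+2t+1)\dd\sigma\le CtT(t/T)^{1/s}=C\epsilon\,T\,t^{-2}.
\]
So, for large $t$, the defect exceeds $\epsilon$ on a set of times of measure at most $T/(2t)$.
It follows that
\[
I_v:=\{\sigma\in[0,T]:\phi_\sigma v\in\Good\}
\]
has measure at least $T-T/t$.

Let $r\in[t,2t]$.
We have $\log J(\phi_\sigma v,r)\le Ct$ for every $\sigma\in[0,T]$, so the complement of $I_v$ contributes at most $CT$ to the integral in Lemma~\ref{lem:average}.
Since $r^2\le4T$, we get
\[
\int_{I_v}\log J(\phi_\sigma v,r)\dd\sigma\ge T\big((n-1)\log t-C\big),
\]
and the right-hand side is positive for large $t$.
By Jensen's inequality,
\[
\int_{I_v}J(\phi_\sigma v,r)\dd\sigma\ge c\,T\,t^{n-1}.
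\]
We integrate over $v\in\Min'$ and $r\in[t,2t]$.
Using the invariance of $m$ and then \eqref{eq:upper}, we find
\[
c\,T\,t^n\,m(\Min')\le T\int_t^{2t}\!\!\int_\Good J(w,r)\dd m(w)\dd r\le C\,T\,t^b .
\]
Together with \eqref{eq:rest}, this gives
\[
m\{\tc\ge2t^\kappa+2\}=m\big(\Min(-2,2T)\big)\le Ct^{b-n}
\]
for all large integers $t$.
By monotonicity, the theorem holds with $\delta=(n-b)/\kappa$.
\qed

\begin{proof}[Proof of Corollary~\ref{cor:aspherical}]
By Gromov's theorem \cite{Gro81}, $\pi_1(M)$ has a subgroup $\Gamma$ of finite index that is a lattice in a simply connected nilpotent Lie group $G$.
The corresponding cover of $M$ is homotopy equivalent to $\Gamma\backslash G$, so $\dim G=n$.
If $G$ is not Abelian, then $b=\dim\g/[\g,\g]<n$, and rays have measure zero by Theorem~\ref{teo:closed}.
Finally, an infranilmanifold modelled on an Abelian group has a flat metric, and all the geodesics of that metric lift to rays.
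\end{proof}

\section{Rays in sub-Riemannian nilpotent groups}\label{sec:group}

Here we prove Theorems~\ref{teo:critical} and~\ref{teo:group}.
Multiplying $\lambda$ by a positive number reparametrizes $\gamma_\lambda$ and, by analyticity, does not affect its regularity.
So it is enough to prove Theorem~\ref{teo:critical} for unit-speed rays.

\subsection{The covector of a regular ray is bounded}
The \emph{Busemann function} of a unit-speed ray $\gamma$ is
\[
\beta(x):=\lim_{t\to\infty}\big(d(x,\gamma(t))-t\big).
\]
It is $1$-Lipschitz, and $\beta(\gamma(t))=-t$.

The proof below compares left and right translations.
A small right translation at a far point of the ray costs little, while the left translation with the same effect on that point may be large.
This forces $\beta$ to be invariant in certain directions.
Related uses of commutators appear in \cite{HLD23} and, for word metrics, in \cite{Wal11}.

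\begin{Prop}\label{prop:bounded}
Assume \eqref{eq:cond}.
If $\gamma=\gamma_\lambda$ is a regular unit-speed ray, then $\{\lambda(t):t\ge0\}$ is bounded.
\end{Prop}
\begin{proof}
Set $\fa:=[\g,\n]$.
This ideal is contained in $\n$ and commutes with $\n$, so it is Abelian.
Therefore
\[
\fl:=\{X\in\fa:\beta(\exp(\sigma X)x)=\beta(x)\text{ for all }\sigma\in\R,\ x\in G\}
\]
is a linear subspace.

We first claim that $\lambda$ vanishes on $\fl$.
Let $X\in\fl$, and let $u$ be the control of $\gamma$ on $[0,1]$.
By regularity, there is a $C^1$ curve of controls $u_\sigma$, with $u_0=u$, whose endpoints are $\exp(-\sigma X)\gamma(1)$.
By \eqref{eq:dend}, its derivative $\dot u$ at $\sigma=0$ satisfies
\[
\int_0^1\langle u,\dot u\rangle\dd t=\lambda\Big(\int_0^1\Ad_{\gamma(t)}\dot u(t)\dd t\Big)=-\lambda(X).
\]
Hence
\begin{align*}
0=\beta(\exp(\sigma X))&\le d\big(\exp(\sigma X),\gamma(1)\big)-1\\
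&\le\|u_\sigma\|_{L^2}-1=-\sigma\lambda(X)+o(\sigma).
\end{align*}
Since $\sigma$ may have either sign, $\lambda(X)=0$.

Next, fix $Y\in\n$ and set $X_t:=\Ad_{\gamma(t)}Y-Y\in\fa$.
We claim that $X_t$ stays at bounded distance from $\fl$.
Suppose not, and fix a scalar product on $\fa$.
Then there are $t_k\to\infty$ such that
\[
X_{t_k}=B_k+r_kE_k,
\]
where $B_k\in\fl$, $r_k\to\infty$, and the $E_k$ are unit vectors orthogonal to $\fl$ that converge to some $E$.
Given $\sigma\in\R$, set
\[
h_k:=\exp\Big(\frac\sigma{r_k}Y\Big),\qquad g_k:=\gamma(t_k)\,h_k\,\gamma(t_k)^{-1}.
\]
Since $B_k$ commutes with $E_k$ and with $Y$, we have
\begin{equation}\label{eq:split}
g_k=\exp\Big(\frac\sigma{r_k}B_k\Big)\exp\Big(\sigma E_k+\frac\sigma{r_k}Y\Big).
\end{equation}
The first factor preserves $\beta$.
So $\beta(g_kx)\to\beta(\exp(\sigma E)x)$ for every $x\in G$.
On the other hand, $g_k\gamma(t_k)=\gamma(t_k)h_k$, whence
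\begin{align*}
\beta(g_kx)&\le d\big(g_kx,g_k\gamma(t_k)\big)+d\big(\gamma(t_k)h_k,\gamma(t_k)\big)+\beta(\gamma(t_k))\\
&=d(x,\gamma(t_k))-t_k+d(h_k,1)\longrightarrow\beta(x).
\end{align*}
Thus $\beta(\exp(\sigma E)x)\le\beta(x)$ for all $\sigma$ and $x$.
Replacing $(\sigma,x)$ with $(-\sigma,\exp(\sigma E)x)$, we see that equality holds.
So $E\in\fl$, a contradiction.

By the two claims, $\lambda(t)(Y)=\lambda(Y)+\lambda(X_t)$ is bounded for every $Y\in\n$.
The restriction of $\lambda(t)$ to $V$ has norm $1$.
Since $\g=V+\n$, we are done.
\end{proof}

\begin{Rem}
Without the relation $[\n,[\g,\n]]=\{0\}$, formula \eqref{eq:split} acquires terms of order $\sigma^2$ that may diverge and that do not change sign with $\sigma$.
This is where the argument stops in a general nilpotent group.
\end{Rem}

\subsection{Rays have critical energy}
The next proposition does not need \eqref{eq:cond}.

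\begin{Prop}\label{prop:equilibrium}
If $\gamma_\lambda$ is a unit-speed ray and $\{\lambda(t):t\ge0\}$ is bounded, then the coadjoint orbit of $\lambda$ contains an equilibrium $\mu$ with $H(\mu)=H(\lambda)$.
\end{Prop}
\begin{proof}
Apply Proposition~\ref{prop:short} with $\tau=k$ and $L$ large.
We get, for each integer $k\ge1$, a time $\sigma_k\ge0$ with
\[
e(\gamma_\lambda;\sigma_k,\sigma_k+k)\le1/k .
\]
Up to a subsequence, $\lambda(\sigma_k)$ converges to some $\mu$.
Then $H(\mu)=H(\lambda)$, and $\mu$ is in the orbit of $\lambda$, which is closed.
By continuous dependence on the initial data, $\mu(t)$ is bounded for $t\ge0$, and $\gamma_\mu$ has zero defect on every interval $[0,\tau]$.

The projection $\pi:V\to\g/[\g,\g]$ is onto, and $\hat d$ is the Euclidean distance given by the quotient norm.
So the control $u$ of $\gamma_\mu$ satisfies
\[
\Big|\int_0^\tau\pi u\Big|=\tau\quad\text{for all }\tau>0,\qquad|\pi u|\le|u|=1 .
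\]
By strict convexity, $\pi u$ is a constant unit vector.
Moreover, $u$ is orthogonal to $\ker\pi$.
Hence $u$ is a constant $w\in V$.
Then $\mu(t)=\mu\circ e^{t\,\ad_w}$ is polynomial in $t$.
Being bounded for $t\ge0$, it is constant, so $\mu$ is an equilibrium.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{teo:critical}]
The first two assertions are Propositions~\ref{prop:bounded} and~\ref{prop:equilibrium}.
The critical values of $H$ on the orbit of $\lambda$ are those of
\[
f_\lambda:G\to\R,\qquad f_\lambda(g):=H(\lambda\circ\Ad_g).
\]
This function is a polynomial in exponential coordinates.
Its critical values form a semialgebraic subset of $\R$ of measure zero, hence a finite set.
\end{proof}

\subsection{Proof of Theorem~\ref{teo:group}}
We first check that the equilibria form a proper algebraic subset of $\g^*$.
If every covector were an equilibrium, polarization would give
\[
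\lambda([\mu^\sharp,Y])+\mu([\lambda^\sharp,Y])=0\qquad\text{for all }\lambda,\mu\in\g^*,\ Y\in\g .
\]
Then $\mu^\sharp$ would be central for each $\mu$ that vanishes on $[\g,\g]$.
These vectors $\mu^\sharp$ form the orthogonal complement of $V\cap[\g,\g]$ in $V$.
That subspace projects onto $\g/[\g,\g]$, so it generates the nilpotent algebra $\g$.
Hence $\g$ would be Abelian, against the assumption.

Now consider the semialgebraic set
\[
\Sigma:=\{\lambda\in\g^*:H(\lambda)\text{ is a critical value of }f_\lambda\}.
\]
We have $\lambda\circ\Ad_g\in\Sigma$ if and only if $f_\lambda(g)$ is one of the finitely many critical values of $f_\lambda$.
If $\lambda$ is not an equilibrium, the polynomial $f_\lambda$ is not constant, so this happens only for a null set of $g\in G$.
By Fubini's theorem, there is $g\in G$ such that $\{\lambda:\lambda\circ\Ad_g\in\Sigma\}$ is Lebesgue null.
Hence $\Sigma$ is null.

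A semialgebraic set of measure zero is contained in a proper algebraic subset \cite[Section~2.8]{BCR98}.
By Lemma~\ref{lem:regular}, there is therefore a non-zero polynomial $P$ that vanishes on $\Sigma$, on $\{H=0\}$, and on the covectors whose geodesic is not regular.
If $P(\lambda)\ne0$, then $\gamma_\lambda$ is not a ray, by Theorem~\ref{teo:critical}.
\qed

\begin{Rem}
Limits of minimizing geodesics are minimizing, so the cut time is upper semicontinuous.
It is therefore bounded on the compact subsets of $\{P\neq0\}$.
\end{Rem}

\section{Examples}\label{sec:ex}

\subsection{Two examples with polynomial decay}\label{subs:rate}
Let $M$ be the product of a flat torus of dimension $b\ge1$ and a unit sphere of dimension $n-b\ge2$.
If $v''$ is the component of $v$ tangent to the sphere, then $\tc(v)=\pi/|v''|$.
Hence $m\{\tc\ge T\}$ is comparable to $T^{-(n-b)}$.

Next, let $M$ be a compact quotient of the Heisenberg group, with an orthonormal left-invariant frame $X,Y,Z$ such that $[X,Y]=Z$.
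Here $\tc(v)=2\pi/|\langle v,Z\rangle|$, see \cite{Wal97}.
So $m\{\tc\ge T\}$ is comparable to $T^{-1}$, and again the exponent is $n-b$.

In both cases the exponent in Theorem~\ref{teo:closed} cannot exceed $n-b$.
The one given by our proof is much smaller, and we do not know the optimal value.

\subsection{The Engel group}
Let $\g$ have a basis $X_1,\dots,X_4$ whose only non-trivial brackets are $[X_1,X_2]=X_3$ and $[X_1,X_3]=X_4$.
Let $X_1,X_2$ be an orthonormal basis of $V$, and write $h_i:=\lambda(X_i)$.
The functions $h_4$ and $h_3^2-2h_2h_4$ are constant on the coadjoint orbits.
If $h_4\ne0$, the equilibria of positive energy satisfy $h_1=h_3=0$.
So Theorem~\ref{teo:critical} says that a regular ray with $h_4\ne0$ satisfies
\[
4h_4^2\,(h_1^2+h_2^2)=(h_3^2-2h_2h_4)^2 .
\]
This hypersurface contains the separatrices of the pendulum equation to which \eqref{eq:euler} reduces.
The corresponding geodesics have infinite cut time by \cite{AS15}.
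Thus the exceptional set in Theorem~\ref{teo:group} may contain a hypersurface of rays that are not straight lines.

\end{document}
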